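\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\SU}{{\mathcal{SU}}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[The retract type of the moduli of vector bundles]
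{The retract type of the moduli space of vector bundles on a curve.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14E08, 14H40, 16K20}

\begin{abstract}
We classify the moduli spaces of rank $r$, degree $0$ vector bundles on complex
curves up to rational retractions. Two of them are retracts of each other exactly
when the unpolarized Jacobians are isomorphic. With trivial determinant, and taking
the natural Brauer class into account, the complete invariant is the Jacobian up to
isogenies of degree prime to $r$. In particular the retract rationality of
$\SU_r(C)$ depends only on this isogeny class.
\end{abstract}

\maketitle

\section{Introduction.}

Let $C$ be a smooth, connected, complex projective curve of genus $g\geq 2$ with
Jacobian $J$. We write $\U_r(C)$ for the moduli space of stable bundles of rank
$r\geq 2$ and degree $0$ on $C$, and $\SU_r(C)$ for the fibre over $0$ of
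\[
\det:\U_r(C)\to J .
\]
Both spaces carry a Brauer class $\alpha$, the obstruction to a Poincar\'e bundle.
King and Schofield proved that the moduli space of rank $n$ and degree $d$ is
birational to the product of an affine space and the moduli space of rank
$\gcd(n,d)$ and degree $0$. Their map respects the determinant and the Brauer class,
see \cite{KS}, \cite{Hoffmann}. This settles the coprime case, and it reduces all
the others to the spaces $\U_r(C)$ and $\SU_r(C)$.

The classical way to compare these spaces with the Jacobian is the theta map
$\SU_r(C)\dashrightarrow |r\Theta|$. In genus two it is generically finite
\cite{Beauville}, \cite{BV}. It is birational for $r=2$ \cite{NR}, but its degree is
already $30$ for $r=4$ \cite{Pauly}. Brivio and Verra \cite{BV} describe its fibres
by means of curves in $J$, and they call attention to the relations between the
moduli of bundles on $C$ and the realizations of $J$ inside other Jacobians. This is
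the starting point for the following problem.

\medskip\noindent
{\bf QUESTION} {\it Which part of the curve, or of its Jacobian, is seen by the
birational geometry of $\U_r(C)$ and $\SU_r(C)$?}
\medskip

We answer it up to retractions. Roughly, $X$ is a \emph{retract} of $Y$, written
$X\preceq Y$, if the identity of $X$ factors rationally through $Y\times\Af^N$: see
Definition \ref{retract}. This relation depends only on stable birational types, and
the retracts of a point are the retract rational varieties of Saltman
\cite{Saltman}. We say that $X$ and $Y$ are \emph{retract equivalent} if each is a
retract of the other.

\medskip\noindent
{\bf THEOREM} {\it Let $C$, $C'$ be any two curves of genus at least two, with
Jacobians $J$, $J'$, and let $r\geq2$.

{\rm 1)} $\U_r(C)\preceq\U_r(C')$ if and only if $J$ is a direct factor of $J'$.

{\rm 2)} $\SU_r(C)\preceq \SU_r(C')$, compatibly with the Brauer classes, if and only
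if there are an abelian variety $B$ and an isogeny $J\times B\to J'$ of degree prime
to $r$.}
\medskip

By King and Schofield the same holds for any two types $(n,d)$, $(n',d')$ with
$\gcd(n,d)=\gcd(n',d')=r$.

No polarization occurs in the statement. Thus $\U_r(C)$ and $\U_r(C')$ are retract
equivalent exactly when $J\cong J'$, which can happen for distinct curves
\cite{Howe}. With fixed determinant even less is remembered. The retract rationality
of $\SU_r(C)$ is a property of the prime to $r$ isogeny class of $J$. It passes from
$C'$ to $C$ whenever $J$ is a Prym-Tjurin variety of $C'$ of exponent prime to $r$.
As an example let $r=2$ and $g=3$, the case of the Coble quartics. The curves whose
moduli spaces are retract equivalent to a given one are then dense in
$\mathcal M_3$.

The closest earlier result we know is the Torelli theorem of Hoffmann and Reede
\cite{HR}. For $r=g=2$, they show that a birational map preserving the Brauer classes
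forces $J\cong J'$. The `only if' part of 2) is a statement of this kind for every
rank and genus. Our main point is the opposite implication, which produces maps
between the moduli spaces of different curves out of homomorphisms of their
Jacobians.

We view the generic bundle as a module over a division algebra $A$ and attach to it
a class in a Grothendieck group $P(C,A)$. This group is a functor of the Jacobian.
We show that a bundle lifts to a local ring as soon as its class does, and that every
class contains a Zariski dense set of stable bundles. The retractions follow. The
translation of retractions into lifting problems is Saltman's idea \cite{Saltman}.
Correspondences acting on the $K$-theory of a variety with coefficients in an algebra
are used in \cite{MP}. The residue of the last section imitates the specialization
method of Platonov for $SK_1$ \cite{Platonov}.

We do not decide the rationality of any new moduli space, and we do not compute the
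degree of the theta map. The final remark lists what our method leaves open.

\section{Notations and preliminary results.}

All rings and fields contain $\CC$. We fix points $o\in C$, $o'\in C'$ and we put
$C^\circ:=C-\{o\}$. A prime marks the objects attached to $C'$.

\begin{defi}\label{retract}
Let $X$, $Y$ be irreducible varieties. We write $X\preceq Y$ if, for every dense open
set $Y_1\subset Y$, there are dense open sets $X_0\subset X$,
$Y_0\subset Y_1\times\Af^N$ and morphisms
\[
X_0\stackrel{i}{\longrightarrow}Y_0\stackrel{q}{\longrightarrow}X
\]
whose composition is the inclusion. Let $\alpha$, $\beta$ be Brauer classes of
$\CC(X)$, $\CC(Y)$. We write $(X,\alpha)\preceq(Y,\beta)$ if moreover $q$ can be
chosen so that $q^*\alpha$ is the pull-back of $\beta$ to $\CC(Y_0)$.
\end{defi}

Since $Y_1$ is arbitrary, both relations are transitive. They are unchanged by
birational maps and by products with affine spaces.

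\begin{lem}\label{factor}
The following conditions are equivalent:

{\rm 1)} there is an isogeny $J\times B\to J'$ of degree prime to $r$;

{\rm 2)} there are homomorphisms $a:J\to J'$, $b:J'\to J$ such that
$ba\in 1+r\End(J)$.
\end{lem}

\begin{proof}
An isogeny of degree $m$ as in 1) gives $a$, $b$ with $ba=m$. It suffices to multiply
$b$ by an inverse of $m$ modulo $r$. Conversely assume 2) and put $B:=(\ker b)^0$.
For each prime $\ell$ dividing $r$ the map $ba$ is invertible on the Tate module
$T_\ell J$. Hence $J\times B\to J'$ induces an isomorphism on $T_\ell$.
\end{proof}

Let $A$ be an Azumaya algebra of degree $r$ on a scheme $T$. An \emph{$A$-bundle} is
a vector bundle $V$ on $C\times T$ with a right action of $A$. Locally in the \'etale
topology of $T$ we have $A=\End(\cO^r)$ and, by Morita equivalence,
\[
V=\mathcal Hom(\cO^r,E)
\]
for a vector bundle $E$, which we call the \emph{reduced bundle} of $V$. The line
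bundles $\det E\otimes\cO_C(-(\deg E)\,o)$ define a morphism
\[
\delta(V):T\to J .
\]
It is additive on exact sequences, and it is unchanged when $V$ is twisted by
$\cO_C(o)$. We say that $V$ is an \emph{$A$-line} if $E$ has rank $r$ and degree $0$.
An $A$-line is \emph{stable} if all the geometric fibres of $E$ are stable. In this
case it defines a morphism $f_V:T\to\U_r(C)$ with $\det\circ f_V=\delta(V)$.

Let $\cE$ be the universal bundle on the stack of stable bundles and let $\cE_o$ be
its restriction to $o$. Scalars act trivially on
\[
\cA:=\mathcal End(\cE_o)\quad\text{and}\quad \cV:=\mathcal Hom(\cE_o,\cE).
\]
So these descend to an Azumaya algebra on $\U_r(C)$ and to a stable $\cA$-line. By
definition $\alpha$ is the class of $\cA$. The action of $J$ on $\U_r(C)$ by tensor
product preserves $\cA$.

\begin{lem}\label{local}
Let $T$ be the spectrum of a local ring and let $V$ be a stable $A$-line. Then the
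pair $(A,V)$ is isomorphic to $f_V^*(\cA,\cV)$.
\end{lem}

\begin{proof}
Morita equivalence gives $f_V^*\cA=\End_A(V_o)$ and
$f_V^*\cV=\mathcal Hom_A(V_o,V)$. A module over an Azumaya algebra which is projective
over the base is projective. So $V_o$ is a projective $A$-module. Over the residue
field it has dimension $r^2$, hence it is free of rank one there. By Nakayama's
lemma $V_o\cong A$.
\end{proof}

\section{The group $P(C,A)$}

Let $A$ be a central division algebra of degree $r$ over a field $K$. We denote by
$K_0(C,A)$ the Grothendieck group of the coherent sheaves on $C_K$ with a right
action of $A$. The cohomology groups of such a sheaf $V$ are vector spaces over $A$.
So $r^2$ divides $\chi(V)$ and $\chi(V(o))$, hence also the rank and the degree of
$V$. It follows that
\[
K_0(C,A)=\ZZ[A\otimes\cO_C]\oplus\ZZ[A\otimes\cO_o]\oplus P(C,A),
\]
where $P(C,A)$ is the subgroup of the elements of rank and degree zero.

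\begin{defi}
The \emph{class} of $V$ is the projection $\cl(V)$ of $[V]$ to $P(C,A)$.
\end{defi}

Each $V$ is a quotient of some $A^m\otimes\cO_C(-no)$, and the kernel is an
$A$-bundle of class $-\cl(V)$. Therefore every element of $P(C,A)$ is the class of an
$A$-bundle. The map $\delta$ induces a homomorphism $\delta:P(C,A)\to J(K)$.

\begin{lem}\label{torsion}
The kernel of $\delta:P(C,A)\to J(K)$ is killed by $r$.
\end{lem}

\begin{proof}
Let $L$ be a maximal subfield of $A$. By Morita equivalence $K_0(C,A_L)$ is
$K_0(C_L)=\ZZ\oplus\Pic(C_L)$, so an element of the kernel vanishes over $L$.
Extension of scalars to $L$, followed by restriction of scalars to $K$, is the
multiplication by $[L:K]=r$.
\end{proof}

\begin{prop}\label{functor}
Each homomorphism $a:J\to J'$ induces a homomorphism
\[
a_*:P(C,A)\to P(C',A)
\]
such that $\delta\circ a_*=a\circ\delta$. The assignment $a\mapsto a_*$ is additive
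and preserves compositions and identities.
\end{prop}

\begin{proof}
Let $p$, $p'$ be the projections of $C\times C'$. An element $z$ of the Grothendieck
group of this complex surface defines
\[
z_*:K_0(C,A)\to K_0(C',A),\qquad z_*x=Rp'_*(z\otimes p^*x).
\]
Over $\overline K$, and after Morita equivalence, an element $x\in P(C,A)$ is a sum
of differences $[\cO_v]-[\cO_w]$. Such a difference is sent to
$z|_{v\times C'}-z|_{w\times C'}$. Hence $z_*x\in P(C',A)$ and
$\delta(z_*x)=\bar z(\delta(x))$, where $\bar z:J\to J'$ is the homomorphism defined
by the line bundle $\det z$.

The kernel of (rank, det) on $K_0(C\times C')$ is generated by the classes of points,
and these are external products. Moreover
\[
\Pic(C\times C')/\bigl(\Pic(C)\times\Pic(C')\bigr)=\Hom(J,J').
\]
So $z\mapsto\bar z$ is surjective, and its kernel is generated by the external
products $z=y\boxtimes y'$. For such a product and $x\in P(C,A)$ we have
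\[
z_*x=r^{-2}\chi(y\otimes x)\,[A\otimes y']=0
\]
by Riemann-Roch. Thus the restriction of $z_*$ to $P(C,A)$ depends only on $\bar z$,
and this defines $a_*$. The composition of two maps $z_*$ is defined by the
convolution of their kernels, and the same is true of the maps $\bar z$. The
structure sheaf of the diagonal induces the identity.
\end{proof}

We also need to realize these maps over a local ring.

\begin{lem}\label{family}
Let $R$ be a noetherian local domain with residue field $K$. Let $A$ be an Azumaya
algebra of degree $r$ over $R$ such that $A_K$ is a division algebra. Let $V'$ be an
$A$-line on $C'$ and let $b:J'\to J$ be a homomorphism. Then there is an $A$-bundle
$\cH$ on $C$ such that
\[
\cl(\cH_K)=b_*\cl(V'_K)\quad\text{and}\quad\delta(\cH)=b\circ\delta(V').
\]
\end{lem}

\begin{proof}
Let $\mathcal L$ be a line bundle on $C\times C'$ which defines $b$. After a twist by
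a large multiple of $C\times o'$ we have
$R^1p_*\mathcal L=R^1p_*(\mathcal L\otimes p'^*V')=0$. Then $G:=p_*\mathcal L$ and
$\mathcal G:=p_*(\mathcal L\otimes p'^*V')$ are vector bundles, and their formation
commutes with base change. From $[V'_K]=[A_K\otimes\cO_{C'}]+\cl(V'_K)$ we obtain
\[
[\mathcal G_K]=[A_K\otimes G]+b_*\cl(V'_K).
\]
Since $[G\oplus G^*]$ is a multiple of $[\cO_C]$, the bundle
$\cH:=\mathcal G\oplus(A\otimes G^*)$ has the required class. The same computation at
the geometric generic point of $\Spec R$ gives $\delta(\cH)$.
\end{proof}

\section{The $A$-bundles of a given class}

We first show that the class of a bundle is the only obstruction to lifting it. The
ring $R$ below is not assumed to be henselian.

\begin{prop}\label{lift}
Let $R$, $K$, $A$ be as in Lemma \ref{family} and let $\cH$ be an $A$-bundle. Let
$V\neq0$ be an $A_K$-bundle with $\cl(V)=\cl(\cH_K)$. Then there is an $A$-bundle
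$\widetilde V$ such that
\[
\widetilde V_K\cong V\quad\text{and}\quad\delta(\widetilde V)=\delta(\cH).
\]
\end{prop}

\begin{proof}
We call an $A_K$-bundle \emph{liftable} if it is the closed fibre of an $A$-bundle
$\cW$ with $\delta(\cW)=\delta(\cH)$. We put $I:=A_K\otimes\cO_C$.

\smallskip\noindent
{\bf Claim 1}: \emph{If $W$ is liftable and $W_1$ is isomorphic to $W$ on
$C^\circ_K$, then $W_1$ is liftable.}

Twisting by $\cO_C(o)$ preserves liftability, so we can assume that $W_1\subset W$
with quotient supported at $o$. By induction on the length we can assume that the
quotient is simple, that is, equal to $A_K\otimes\cO_o$. Let $\cW$ lift $W$. Since
$\cW_o$ is projective over $A$, the surjection $W_o\to A_K$ lifts to a surjection
$\cW_o\to A$. The kernel of $\cW\to A\otimes\cO_o$ is an $A$-bundle with closed fibre
$W_1$. The determinant of the reduced bundle changes by $\cO_C(-ro)$, so $\delta$ is
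unchanged.

\smallskip\noindent
{\bf Claim 2}: \emph{If $W\neq0$ and $W\oplus I$ is liftable, then $W$ is liftable.}

For $n\gg0$ we have $H^1((W\oplus I)(no))=0$, and there is a section $e$ of $W(no)$
which does not vanish at $o$. The section $(e,1)$ of $(W\oplus I)(no)$ defines an
$A_K$-linear map
\[
\phi:I(-no)\to W\oplus I .
\]
On $C^\circ_K$ its second component is an isomorphism. On the fibre at $o$ its first
component is injective, because $A_K$ is a division algebra. So $\phi$ is the
inclusion of a subbundle, and its cokernel $W_1$ is isomorphic to $W$ on $C^\circ_K$.

Let $\cW$ lift $W\oplus I$. By cohomology and base change $(e,1)$ lifts to a section
of $\cW(no)$, so $\phi$ lifts to a map $A\otimes\cO_C(-no)\to\cW$. The degeneracy
locus of this map is proper over $\Spec R$ and misses the closed fibre, hence it is
empty. The cokernel is then an $A$-bundle which lifts $W_1$ and has the same $\delta$
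as $\cW$. By Claim 1, $W$ is liftable.

\smallskip
Now we consider the ring $\Lambda:=A_K\otimes\cO(C^\circ)$. It is an Azumaya algebra
over a Dedekind domain, so it is noetherian and hereditary. Its Grothendieck groups
of finitely generated modules and of finitely generated projective modules therefore
agree. The restrictions of $V$ and $\cH_K$ to $C^\circ_K$ are projective
$\Lambda$-modules, and their images in $K_0(\Lambda)$ differ by a multiple of
$[\Lambda]$. Hence
\[
V\oplus I^{m}\cong \cH_K\oplus I^{m'}\quad\text{on }C^\circ_K
\]
for some $m,m'$. The right hand side is liftable. Then $V\oplus I^m$ is liftable by
Claim 1, and $V$ is liftable by $m$ applications of Claim 2.
\end{proof}

Next we show that each class contains bundles in general position.

\begin{prop}\label{dense}
Let $A$ be a central division algebra of degree $r$ over a field $K$. Let
$x\in P(C,A)$ and $\xi:=\delta(x)$. Then the $K$-points $f_V$, where $V$ is a stable
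$A$-line of class $x$, are Zariski dense in the fibre of $\U_r(C)_K\to J_K$ over
$\xi$.
\end{prop}

\begin{proof}
We construct a family of $A$-lines of class $x$ over a $K$-rational variety, and we
check that it is complete at one point. Let $H$ be an $A$-bundle of class $x$ and
rank $(m+1)r^2$, with $m\geq1$. Let $\mathcal End_0H$ be the sheaf of its $A$-linear
endomorphisms of trace zero. We choose distinct points $v_1,\dots,v_k\in C(\CC)$ with
\begin{equation}\label{van}
H^1\bigl(\mathcal End_0H\,(v_1+\dots+v_k)\bigr)=0 .
\end{equation}
Near $v_j$ we fix a local parameter $z_j$ and an isomorphism
$H\cong A^{m+1}\otimes\cO_C$.

The elements of square zero of $M_{m+1}(A)$ span a non zero $K$-subspace of the
elements of trace zero, which is stable under conjugation. The adjoint
representation is absolutely irreducible, so they span all the elements of trace
zero. Let $\nu_1,\nu_2,\dots$ be a basis with $\nu_l^2=0$. Near each $v_j$ we replace
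$H$ by its image under the meromorphic automorphism
\[
\prod_l\bigl(1+t_{jl}\,\nu_l/z_j\bigr).
\]
This defines a family of $A$-bundles $H_t$ over an affine space, with $H_0=H$ and
with constant $\delta$. Its Kodaira-Spencer map at $0$ sends
$\partial/\partial t_{jl}$ to the coboundary of the polar part $\nu_l/z_j$, up to
sign. By (\ref{van}) it is onto $H^1(\mathcal End_0H)$.

Let $t$ be a $K$-point. The modification at $v_j$ changes $[H]$ by a multiple of
$[A\otimes\cO_{v_j}]$, because this is the only simple sheaf supported at $v_j$. It
does not change the degree, so the multiple is zero. Hence $\cl(H_t)=x$.

For $n\gg0$ the bundle $H(no)$ is globally generated and $H^1(H(no))=0$. Over a
neighbourhood of $t=0$ the $A$-linear maps
\[
\phi:A^m\otimes\cO_C(-no)\to H_t
\]
then form a vector bundle. Let $\Omega$ be the open subset of its total space where
$\phi$ is the inclusion of a subbundle. It is a smooth $K$-rational variety. On a
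curve, a general map from a trivial bundle to a globally generated bundle of greater
rank is injective on every fibre. Since $K$ is infinite, $\Omega$ contains a
$K$-point $(0,\phi)$. After a fixed twist by a multiple of $o$, the cokernels form a
family of $A$-lines over $\Omega$. This family has $\delta=\xi$, and its members at
the $K$-points have class $x$.

Over $\overline K$ the point $(0,\phi)$ gives an exact sequence of reduced bundles
\[
0\to\cO_C(-no)^{mr}\to E_H\to E\to0 .
\]
Take a first order deformation of $E$ with constant determinant. The extension class
lifts to it, since $H^2$ vanishes on a curve. So it is induced by a deformation of
the pair $(E_H,\phi)$ in which $\det E_H$ is constant. By the above, this deformation
comes from a tangent vector to $\Omega$.

Therefore the morphism from $\Omega_{\overline K}$ to the stack of rank $r$ bundles
with determinant $\xi$ is smooth at $(0,\phi)$. This stack is irreducible and its
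stable locus is dense. Hence an open subset of $\Omega$ dominates the fibre over
$\xi$. The $K$-points of $\Omega$ are dense, and the statement follows.
\end{proof}

The next fact is well known. It is also an immediate consequence of the proposition.

\begin{cor}\label{division}
At the generic points of $\U_r(C)$ and of $\SU_r(C)$ the algebra $\cA$ is a division
algebra.
\end{cor}

\begin{proof}
We apply Proposition \ref{dense} to any division algebra of degree $r$ and to $x=0$.
By Lemma \ref{local}, each dense open set of $\SU_r(C)$ contains a point where $\cA$
is a division algebra. The action of $J$ gives the same for $\U_r(C)$. On the other
hand a non trivial idempotent at the generic point would remain non trivial on a
dense open set.
\end{proof}

\section{The retraction defined by a pair of homomorphisms}

\begin{teo}\label{suff}
Let $a:J\to J'$ and $b:J'\to J$ be homomorphisms.

{\rm 1)} If $ba=1$ then $(\U_r(C),\alpha)\preceq(\U_r(C'),\alpha')$.

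{\rm 2)} If $ba\in1+r\End(J)$ then $(\SU_r(C),\alpha)\preceq(\SU_r(C'),\alpha')$.
\end{teo}

\begin{proof}
In both cases let $X$ be the moduli space on $C$ and $Y$ the one on $C'$. Let
$K:=\CC(X)$ and let $(A_K,V)$ be the generic fibre of $(\cA,\cV)$. By Corollary
\ref{division}, $A_K$ is a division algebra. We put $x:=\cl(V)$. Then
\begin{equation}\label{back}
b_*a_*x=x .
\end{equation}
In case 1) this is Proposition \ref{functor}. In case 2) we also use $\delta(x)=0$,
which gives $rx=0$ by Lemma \ref{torsion}.

Let $Y_1\subset Y$ be a dense open set. We can assume that it meets the fibre of
$\det$ over $\delta(a_*x)$. This is obvious in case 2). In case 1) we move $Y_1$ by
the action of $J'$, so that the open set $\det(Y_1)$ contains $0$. Then it contains
the generic point of $a(J)$, which is the image of $\delta(a_*x)$.

By Proposition \ref{dense} there is a stable $A_K$-line $V'$ on $C'$, of class
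$a_*x$, whose moduli point lies in $Y_1$. This point spreads out to a morphism
$f:X_0\to Y_1$, where $X_0\subset X$ is open and affine. We choose a closed embedding
$\iota:X_0\to\Af^N$ and we define the closed embedding
\[
i:=(f,\iota):X_0\to Y_1\times\Af^N .
\]
Let $R$ be the local ring of $Y_1\times\Af^N$ at the generic point of $i(X_0)$. Its
residue field is $K$. Let $(A,V'_R)$ be the pull-back of $(\cA',\cV')$ to $R$. By
Lemma \ref{local} its closed fibre is $(A_K,V')$.

Lemma \ref{family} and (\ref{back}) give an $A$-bundle $\cH$ on $C$ with
$\cl(\cH_K)=x$ and $\delta(\cH)=b\circ\delta(V'_R)$. By Proposition \ref{lift}, $V$
lifts to an $A$-line $\widetilde V$ with $\delta(\widetilde V)=\delta(\cH)$. In case
2) this means $\delta(\widetilde V)=0$. Stability is an open condition and $R$ is
local, so $\widetilde V$ is stable. Hence it defines
\[
q:=f_{\widetilde V}:\Spec R\to X .
\]
On the closed point $q$ is the inclusion of the generic point of $X$. Moreover
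$q^*\cA\cong A$ by Lemma \ref{local}. To conclude we extend $q$ to an open set of
$Y_1\times\Af^N$ and we shrink $X_0$.
\end{proof}

\begin{cor}\label{PT}
Assume that $J$ is a Prym-Tjurin variety of $C'$ of exponent $m$, or that there is a
covering $C'\to C$ of degree $m$. If $m$ is prime to $r$ then
$\SU_r(C)\preceq\SU_r(C')$. In particular $\SU_r(C)$ is retract rational if
$\SU_r(C')$ is.
\end{cor}

\begin{proof}
In both cases the multiplication by $m$ on $J$ factors through $J'$.
\end{proof}

For $g=2$ this applies to every smooth curve $C'\in|m\Theta|$, and so to the theta
divisors of rank $m$ bundles studied in \cite{BV}.

\begin{cor}\label{hecke}
Let $C$ have genus $g=2$ or $3$. The curves $C'$ such that $\SU_r(C')$ is retract
equivalent to $\SU_r(C)$ are dense in $\mathcal M_g$ for the euclidean topology.
\end{cor}

\begin{proof}
Let $\ell$ be a prime which does not divide $r$. The group $Sp_{2g}(\ZZ[1/\ell])$ is
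dense in $Sp_{2g}(\mathbb R)$. So the principally polarized abelian varieties related
to $J$ by an isogeny of $\ell$-power degree are dense in $\mathcal A_g$. For $g\le3$
the Jacobians form an open subset of $\mathcal A_g$.
\end{proof}

\section{The residue of a bundle and the classification}

It remains to recover $a$ and $b$ from a retraction. We test the retraction on
bundles which degenerate to a sum of $r$ line bundles, permuted cyclically by a
Galois group. We put
\[
S:=\{(\xi_j)\in J^{\ZZ/r}\mid \textstyle\sum\xi_j=0\},\qquad
L:=\CC(S),\qquad O:=L[s]_{(s)} ,
\]
and we define $S'\subset J'^{\,\ZZ/r}$ in the same way.

Let $\zeta$ be a primitive $r$-th root of unity. Let $G\subset GL_r(\CC)$ be
generated by $u:e_j\mapsto\zeta^je_j$ and $\sigma:e_j\mapsto e_{j+1}$. Its centre is
$\mu_r$, and $\Gamma:=G/\mu_r$ is $(\ZZ/r)^2$. We let $\sigma$ shift the coordinates
of $S$ and fix $s$. We let $u$ fix $L$ and multiply $s$ by $\zeta$. This is a
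faithful action of $\Gamma$ on $O$ and on $L(s)$. We put
\[
F:=L(s)^\Gamma,\qquad D:=\bigl(M_r(\CC)\otimes L(s)\bigr)^\Gamma .
\]
A \emph{$G$-sheaf} will be a $G$-equivariant coherent sheaf on which $\mu_r$ acts by
its tautological character. By Galois descent and Morita equivalence, the coherent
$D$-modules on $C_F$ correspond to the $G$-sheaves on $C_{L(s)}$. The $G$-sheaf of a
$D$-bundle is its reduced bundle.

A $G$-sheaf $T$ on $C_L$, or on $\Spec L$, is the sum of the eigensheaves $T_j$ of
$u$. Since $u\sigma=\zeta\sigma u$, they are permuted cyclically by $\sigma$. In
particular the rank of $T$ is divisible by $r$. Reducing an invariant $O$-lattice
modulo $s$, we see that the same is true of every $G$-sheaf on $\Spec L(s)$. Hence
$D$ is a division algebra.

A line bundle $M$ on $C_L$ defines a rational map $S\dashrightarrow\Pic(C)$, which
necessarily has the form
\[
(\xi_j)\mapsto c+\textstyle\sum_j c_j(\xi_j),\qquad c_j\in\End(J).
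\]
The $c_j$ are unique up to adding the same endomorphism to all of them. So
\[
\lambda(M):=\textstyle\sum_j c_j\in\End(J)/r
\]
is well defined. It is additive in $M$ and $\lambda(\sigma^*M)=\lambda(M)$. For a
line bundle $M'$ on $C'_L$ the same formula defines $\lambda(M')\in\Hom(J,J')/r$.

\begin{defi}
Let $\mathcal K$ be a $G$-sheaf, or a bounded complex of $G$-sheaves, on the regular
scheme $C_O$. Let $\mathcal K_0$ be the $u$-invariant part of its derived restriction
to $C_L$. The \emph{residue} of $\mathcal K$ is
\[
\partial(\mathcal K):=\lambda(\det\mathcal K_0)\in\End(J)/r .
\]
\end{defi}

\begin{lem}\label{residue}
$\partial(\mathcal K)$ depends only on the restriction of $\mathcal K$ to $C_{L(s)}$,
and it induces a homomorphism $\partial:K_0(C,D)\to\End(J)/r$. Moreover there is a
$D$-line $V_0$ with $\delta(V_0)=0$ and $\partial(V_0)=1$.
\end{lem}

\begin{proof}
Clearly $\partial$ is additive. Every $G$-sheaf on $C_{L(s)}$ extends to $C_O$, and so
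does every short exact sequence. In the Grothendieck group two extensions differ by
$G$-sheaves killed by a power of $s$. So it suffices to show that $\partial(T)=0$ if
$sT=0$. The derived restriction of such a $T$ has the two cohomology sheaves $T$ and
$T\otimes(s)/(s^2)$. Their $u$-invariant parts are two eigensheaves of $T$. These are
conjugate under a power of $\sigma$, so their contributions cancel.

Let $\mathcal P$ be a Poincar\'e bundle on $C\times J$. The bundle
$\bigoplus_j e_j\otimes\mathcal P_{\xi_j}$ on $C\times S$ has a natural action of $G$.
Its pull-back to $C_O$ is a $G$-sheaf with residue $\lambda(\mathcal P_{\xi_0})=1$.
Its generic fibre defines $V_0$.
\end{proof}

\begin{teo}\label{nec}
If $(\SU_r(C),\alpha)\preceq(\SU_r(C'),\alpha')$, then there are homomorphisms
$a:J\to J'$ and $b:J'\to J$ with $ba\in1+r\End(J)$.
\end{teo}

\begin{proof}
Let $i:X_0\to Y_0\subset\SU_r(C')\times\Af^N$ and $q:Y_0\to\SU_r(C)$ be as in
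Definition \ref{retract}. The Brauer group of a regular local ring injects into that
of its field of fractions \cite{AG}. Over a local ring, Brauer equivalent Azumaya
algebras of the same degree are isomorphic \cite{DeMeyer}. So we can shrink $Y_0$
around the generic point of $i(X_0)$, shrink $X_0$ accordingly, and fix an
isomorphism $q^*\cA\cong\cA'$ on $Y_0$. Then $q^*\cV$ is an $\cA'$-line on $C$.

Let $\mathcal B$ be the fibre over $0\in J'$ of the stack of semistable bundles of
rank $r$ and degree $0$ on $C'$, and let $\cE'$ be its universal bundle. It is a
smooth stack of finite type. Let $\mathcal Y_0\subset\mathcal B\times\PP^N$ be the
open substack lying over $Y_0$. On $C\times\mathcal Y_0$ we have the rank $r$ bundle
\[
q^*\cV\otimes_{\cA'}\cE'_{o'} ,
\]
on which the scalar automorphisms of $\cE'$ act with weight one. We extend it to a
coherent sheaf $\cF$ on $C\times\mathcal B\times\PP^N$, see \cite[15.5]{LMB}. Passing
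to a direct summand we can assume that $\cF$ has weight one. By smoothness $\cF$ is a
perfect complex.

\smallskip\noindent
\emph{Definition of $b$.} Consider the family of semistable bundles
$\bigoplus_je_j\otimes\mathcal P'_{\eta_j}$, $(\eta_j)\in S'$, with its automorphism
$u$. It defines a morphism
\[
\kappa:S'\times\PP^N\times B\langle u\rangle\to\mathcal B\times\PP^N .
\]
The $u$-invariant part of $L\kappa^*\cF$ is a perfect complex on
$C\times S'\times\PP^N$. Its determinant defines a morphism
$S'\times\PP^N\to\Pic(C)$. This morphism is constant along $\PP^N$ and it has the
form
\begin{equation}\label{bform}
(\eta_j)\mapsto c+\textstyle\sum_jb_j(\eta_j),\qquad b_j\in\Hom(J',J).
\end{equation}
We put $b:=\sum b_j$.

\smallskip\noindent
\emph{Definition of $a$.} By Proposition \ref{dense} there is a stable $D$-line $V$
on $C$ with $\cl(V)=\cl(V_0)$ and $f_V\in X_0(F)$. Then $[V]=[V_0]$, so
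$\partial(V)=1$. Let $y:=i(f_V)\in Y_0(F)$. Since $q(y)=f_V$, Lemma \ref{local}
identifies $y^*(\cA',q^*\cV)$ with $(D,V)$. In particular $y^*\cV'$ is a $D$-line on
$C'$.

Its reduced bundle extends to a $G$-sheaf $E'$ on the regular surface $C'_O$. Taking
the double dual we can assume that $E'$ is locally free. The special fibre has rank
$r$ and degree $0$, and its $r$ eigensheaves $E'_j$ are conjugate. So they are line
bundles of degree zero, and the special fibre is semistable. Its determinant is
trivial because $J'$ is separated. Hence the $E'_j$ define a point $(\eta_j)$ of
$S'(L)$. The element $\lambda(E'_j)$ of $\Hom(J,J')/r$ does not depend on $j$. Let
$a$ be a representative.

\smallskip\noindent
\emph{Computation of $ba$.} The $\Af^N$-coordinate of $y$ extends to a
$\Gamma$-invariant point of $\PP^N(O)$. Together with $E'$ it defines
\[
\psi:[\Spec O/G]\to\mathcal B\times\PP^N .
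\]
The cohomology sheaves of $L\psi^*\cF$ are $G$-sheaves on $C_O$, because $\cF$ has
weight one. The generic point is mapped to $\mathcal Y_0$, over $y$. So the generic
fibre of $L\psi^*\cF$ is the reduced bundle of $V$, and by Lemma \ref{residue}
\[
\partial(L\psi^*\cF)=\partial(V)=1 .
\]
On the other hand the restriction of $\psi$ to $\Spec L\times B\langle u\rangle$
factors through $\kappa$, by means of the point $(\eta_j)$. Then (\ref{bform}) gives
\[
\partial(L\psi^*\cF)=\textstyle\sum_jb_j\circ\lambda(E'_j)=ba
\quad\text{in }\End(J)/r .
\]
This completes the proof.
\end{proof}

We can now collect our results.

\begin{teo}\label{main}
Let $C$, $C'$ be curves of genus at least two and let $r\geq2$.

{\rm 1)} $\U_r(C)\preceq\U_r(C')$ if and only if $J$ is a direct factor of $J'$. The
two spaces are retract equivalent if and only if $J\cong J'$.

{\rm 2)} $(\SU_r(C),\alpha)\preceq(\SU_r(C'),\alpha')$ if and only if there is an
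isogeny $J\times B\to J'$ of degree prime to $r$. The two pairs are retract
equivalent if and only if there is an isogeny $J\to J'$ of degree prime to $r$.
\end{teo}

\begin{proof}
1) The condition is sufficient by Theorem \ref{suff}. Conversely let $i$, $q$ be a
retraction. The fibres of $\det$ are unirational, so every rational map from
$\U_r(C)$, or from $\U_r(C')\times\Af^N$, to an abelian variety factors through
$\det$. Thus, up to translations, $i$ and $q$ induce homomorphisms $a:J\to J'$ and
$b:J'\to J$, and $ba=1$.

2) This follows from Theorems \ref{suff} and \ref{nec} and from Lemma \ref{factor}.

In both cases the assertion on equivalence follows by comparing the dimensions of
$J$ and $J'$.
\end{proof}

The part of the zero Jacobian is played by the generic matrices. Let $Z_r$ be the
quotient by $PGL_r$ of the variety of the pairs of matrices which generate
$M_r(\CC)$. It parametrizes the Azumaya algebras of degree $r$ with an ordered pair
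of generators. Let $\beta$ be the class of its generic division algebra.

\begin{cor}
For every $C$ we have $(Z_r,\beta)\preceq(\SU_r(C),\alpha)$. The opposite relation
never holds.
\end{cor}

\begin{proof}
We apply Proposition \ref{dense} to the generic division algebra and to $x=0$. This
gives a rational map $f$ from $Z_r$ to any prescribed dense open set of $\SU_r(C)$.
We define $i$, $R$ and $A$ as in the proof of Theorem \ref{suff}. Any lifts to $A$ of
the two generators of $A_K$ generate $A$, and so they define the retraction $q$.

The opposite relation would give $(\SU_r(C),\alpha)\preceq(\SU_r(C'),\alpha')$ for
every $C'$. This contradicts Theorem \ref{nec} when $J'$ is simple and
$\dim J'>\dim J$.
\end{proof}

\begin{rem}
Two points are not settled by our arguments. The first is whether retract equivalence
can be improved to stable birationality, for instance when $J\cong J'$. The
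retraction of Theorem \ref{suff} comes from a stable isomorphism of projective
modules, and we have no control on its generic fibre. The second is the
classification of the spaces $\SU_r(C)$ without their Brauer classes. The condition
in Theorem \ref{main}, 2) is then still sufficient, but it is not always necessary:
for $r=g=2$ all these spaces are rational \cite{NR}. For $\U_r(C)$ this difficulty
does not arise, and Theorem \ref{main}, 1) is complete as it stands.
\end{rem}

\end{document}
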